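\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title{Hypersonic nonlinear Schr\"odinger flow past a wing at arbitrary
values of the similarity parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hypersonic flow of a superfluid past a slender wing is governed by the
dispersive piston problem for the defocusing nonlinear Schr\"odinger (NLS)
equation. The existing description of this flow rests on Whitham averaging
and requires the product of the Mach number and the surface slope to be less
than 2. We solve the piston problem in the limit of a long wing with neither
of these assumptions. The solution covers every convex wing at any value of
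this product, including wings at incidence, and a class of non-convex
profiles. We prove that the surface pressure converges strongly to an explicit
function of the local slope. Above the critical slope this function is exactly
Newton's impact law, with no curvature correction. The drag, the lift, the
distribution of dark solitons and the spectrum of the ``ship waves'' are found
by quadratures. The mean flow beside the wing is shown to be determined by a
uniquely solvable free-boundary problem in the spectral plane. The derivation
uses the Lax pair restricted to the body surface.
\end{abstract}

\maketitle

\section{Introduction}

In classical gas dynamics, flow with a large Mach number $M$ past a body with
a small slope $\alpha$ is equivalent to the one-dimensional motion of a gas
driven by a piston, and depends on the similarity parameter $M\alpha$
\cite{hp59}. Two local rules for the surface pressure are in common use. The
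shock-expansion rule treats the flow along the body as a simple wave. It is
approximate, because the front shock reflects disturbances back to the
surface. Newton's impact law applies as $M\alpha\to\infty$ to a thin shock
layer, and on a curved body it needs Busemann's centrifugal correction.

In a superfluid, shocks are replaced by dispersive shock waves (DSWs)
\cite{gp74}. The piston analogy for the defocusing NLS equation was formulated
in \cite{ek06}. Hoefer, Ablowitz and Engels \cite{hae08} treated a piston with
constant speed $v$ and found that for $v>2$ (in units of the sound speed) the
oscillations reach the piston and contain vacuum points. The finite wing was
studied by El, Kamchatnov, Khodorovskii, Annibale and Gammal \cite{ekkag09}.
They replaced the piston by equivalent initial data, solved the Whitham
equations for the front DSW, and obtained the solitons of the rear DSW from a
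Bohr-Sommerfeld rule. Their construction needs a smooth flow of positive
density next to the body, and so is restricted to $M\alpha<2$. It also
postulates that the modulation description holds.

Later work on two-dimensional flows concerned mainly the straight corner, for
which the stability of oblique DSWs \cite{hi12} and their parameters at finite
$M$ \cite{hek17} were studied. A uniformly accelerated piston was treated by
the Whitham method in \cite{kk10}. It was simulated within generalized
hydrodynamics in \cite{msse23}, where the action of the piston is interpreted
as a reflection and boost of a Riemann invariant. Piston speeds up to $v=3$
have now been realized in a one-dimensional Bose gas \cite{exp26}.

Rigorous semi-classical results for the NLS equation are known for
initial-value problems, through Lax-Levermore theory \cite{ll83,jlm99} and,
for step data, through Riemann-Hilbert analysis \cite{jenkins15}. Miller and
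Qin \cite{mq15} analyzed a local approximation of the Dirichlet-to-Neumann map
on a fixed half-line. These results do not cover a curved wing. A piston with
constant speed can be removed by odd reflection, but for an accelerating
piston this device produces an external potential proportional to the distance
from the wall. Even for the linear Schr\"odinger equation the normal
derivative on a moving wall has to be found from an integral equation
\cite{fp07}.

In the present paper we determine the semi-classical limit of the piston
problem directly from the NLS equation, with no restriction on $M\alpha$. On
an impenetrable wall the time part of the Lax pair is itself a Zakharov-Shabat
system, whose potential has a squared modulus equal to half the pressure. We
show that the growth exponent of this system acquires a mirror symmetry in the
limit, and that the oncoming flow then fixes it. The evolution of Weyl
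functions along a boundary is a known tool \cite{sakh15}. The use of a complex
growth exponent, of its sign properties and of its subharmonicity is borrowed
from the theory of ergodic operators \cite{jm82,kotani84,cs83}.

We state the problem and the results in Sections II and III, and collect
preliminary facts in Section IV. We then solve the problem on the body surface
(Section V) and outside it (Section VI). Section VII deals with the wake, the
forces and the comparison with \cite{ekkag09}.

\section{Formulation of the problem}

A steady NLS flow with unit density and velocity $(M,0)$ at infinity has, up
to a time-periodic factor, the wave function $e^{iMx}\psi(x,y)$, where
\[
 iM\psi_x+\tfrac12(\psi_{xx}+\psi_{yy})-(|\psi|^2-1)\psi=0 .
\]
Let $y=F(x)$, $0\le x\le L$, be the upper surface of the body, and put
\begin{equation}
 t=\frac xL,\quad z=\frac{My}{L},\quad \eps=\frac ML=\frac1l,\quad
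 f(t)=\frac ML F(Lt),\quad v(t)=f'(t)=MF'(x).
\end{equation}
The term $\psi_{xx}$ becomes $M^{-2}\eps^2\psi_{tt}$. As in
\cite{ek06,ekkag09} we drop it, and take as our model the piston problem
\begin{equation}\label{nls}
\begin{split}
 &i\eps\psi_t+\tfrac12\eps^2\psi_{zz}-(|\psi|^2-1)\psi=0,
 \qquad z>f(t),\quad 0<t\le1,\\
 &\psi(f(t),t)=0,\qquad \psi(z,0)=\Psi_0(z/\eps).
\end{split}
\end{equation}
The function $f$ is continuous and piecewise $C^2$, with $f(0)=0$, so corners
are allowed. The fixed function $\Psi_0$ describes the healing layer at the
front edge. We require only $\Psi_0(0)=0$ and $\Psi_0-1\in H^2\cap L^1$; an
example is $\Psi_0=\tanh$. The density, the transverse current and the surface
pressure are
\begin{equation}
 n_\eps=|\psi|^2,\qquad j_\eps=\eps\im(\bar\psi\psi_z),\qquad
 P_\eps(t)=\tfrac12\eps^2|\psi_z(f(t),t)|^2 .
\end{equation}
We seek their limits for a long body, $\eps\to0$, with $f$ fixed.

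A wing has two surfaces, $z=f_+(t)$ and $z=-f_-(t)$, with $f_+(1)=-f_-(1)$.
After the reflection $z\to-z$ the lower flow also obeys (\ref{nls}). At $t=1$
the two solutions join into a function on the whole line. The wake is the NLS
evolution of this function.

\section{Main relations and qualitative description of the wave pattern}

Let $\la$ be the Zakharov-Shabat spectral parameter. The oncoming flow has the
spectral gap $(-1,1)$. An eigenvalue in the gap corresponds to a dark soliton
of amplitude $1-\la^2$ along the line $y=\la x/M$. Values $\la>1$ correspond
to ship waves with transverse wavenumber $2\sqrt{\la^2-1}$ \cite{ekkag09}.

We shall see that the surface acts as a mirror $\la\to v-\la$, which maps
\emph{incoming} values $\la<v/2$ to \emph{outgoing} values $\la>v/2$. It emits
ship waves with $v-1<\la<v+1$ when $v\ge2$, and with $1<\la<1+v$ when
$0<v\le2$. It emits solitons with $1+v<\la<1$ when $-2\le v<0$, and with
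$-1<\la<1$ when $v\le-2$. The lowest emitted value is
\[
 \la_e(v)=\max\{-1,\ \min(1,1+v),\ v-1\}.
\]
Our assumption on the shape is that emitted waves never become incoming:
\begin{equation}\label{H}
 v(t)\le2\la_e(v(s))\quad\text{for all points of continuity }s\le t .
\end{equation}
Since $\la_e(v)\ge v/2$, this holds whenever $v$ is non-increasing, that is,
for \emph{every convex wing}. It also holds for every profile with
$0\le v\le2$, and for every profile with $|v|\le2/3$.

For $\im\la\ge0$ define
\begin{equation}\label{Om}
 \Omega(v,\la)=
 \begin{cases}
 \sqrt{(\la^2-1)((\la-v)^2-1)}, & v\ge2,\\
 (\la-v/2)\sqrt{(\la+1)(\la-1-v)}, & |v|\le2,\\
 (\la-v/2)^2, & v\le-2,
 \end{cases}
 \qquad S(t,\la)=\int_0^t\Omega(v(s),\la)\,ds,
\end{equation}
with the branch $\Omega\sim\la^2$ at infinity. The function $\Omega$ is
jointly continuous. Under condition (\ref{H}) we prove the following three
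statements.

(i) \emph{Surface pressure.} As $\eps\to0$,
\begin{equation}\label{P}
 \int_0^1|P_\eps(t)-P(v(t))|\,dt\to0,\qquad
 P(v)=\begin{cases}
 2v^2, & v\ge2,\\
 \tfrac12(1+v/2)^4, & |v|\le2,\\
 0, & v\le-2 .
 \end{cases}
\end{equation}

(ii) \emph{Mean flow.} For each $t\in(0,1]$, $n_\eps$ and $j_\eps$ converge in
the sense of distributions on $z>f(t)$ to
\begin{equation}\label{nj}
 n=-\frac2\pi\,\prt_z\int_{-\infty}^\infty R(z,t,\la)\,d\la,\qquad
 j=-\frac4\pi\,\prt_z\int_{-\infty}^\infty\la R(z,t,\la)\,d\la .
\end{equation}
Here $R(z,t,\cdot)$ is the unique solution of the free-boundary problem
(a)--(c) of Section VI.B, whose data are given by (\ref{Om}). For a convex
wing it is the obstacle problem (\ref{obst}).

(iii) \emph{Wake.} Let $S_\pm(\la)$ be the values of $S(1,\la)$ for the two
surfaces. The number $N$ of eigenvalues of the wake in an interval
$[\la',\la'']\subset(-1,1)$ and its transmission coefficient $\tau(\la)$
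satisfy
\begin{equation}\label{wake}
 \eps N\to\frac1\pi\Big[\re S_+(\la)-\re S_-(-\la)\Big]_{\la'}^{\la''},
 \qquad
 \eps\ln\frac1{|\tau(\la)|}\to\im S_+(\la)+\im S_-(-\la).
\end{equation}
The second limit holds in the sense of distributions on $|\la|>1$.

\section{The piston problem and its Lax pair: preliminary results}

Throughout, $C$ denotes constants independent of $\eps$.

\subsection{Energy and momentum balance}

In the variable $\xi=z-f(t)$ write $\psi=\rho(\xi)+u$, where $\rho$ is smooth,
vanishes near $\xi=0$ and equals 1 for large $\xi$. The linear part of
(\ref{nls}) is generated by $-\frac12\eps^2\prt_\xi^2+i\eps v(t)\prt_\xi$,
which is self-adjoint on the fixed domain $H^2\cap H^1_0$. The nonlinear term
is locally Lipschitz on this domain, and grows linearly in $\|u\|_{H^2}$ when
$\|u\|_{H^1}$ is bounded. Hence there is a unique solution, continuous in
$H^2$, as long as $\|u\|_{H^1}$ stays finite \cite{kato70}. The energy bound
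below controls $\|\psi_z\|_{L^2}$ and $\sup|\psi|$, and then $\|u\|_{L^2}$
grows at most exponentially. So the solution exists on $[0,1]$.

Let $\mathcal E=\frac12\int_f^\infty[\eps^2|\psi_z|^2+(n_\eps-1)^2]dz$, and
let $\chi(z,t)$ be a smooth cutoff equal to 1 near the wall. Integration by
parts gives
\begin{equation}\label{bal}
 \frac{d\mathcal E}{dt}=v(P_\eps-\tfrac12),\qquad
 \frac d{dt}\int_f^\infty\chi j_\eps\,dz
 =P_\eps+\int_f^\infty\Big[\chi_tj_\eps
 +\chi_z\big(\eps^2|\psi_z|^2+\tfrac12n_\eps^2\big)
 -\tfrac14\eps^2\chi_{zzz}n_\eps\Big]dz .
\end{equation}
Take $\chi=\chi(z-f(t))$ and $J=\int\chi j_\eps dz$. Then
$|J|\le C(1+\mathcal E)^{3/4}$ and $J'=P_\eps+O(1+\mathcal E)$, so
$(\mathcal E-vJ)'=O(1+\mathcal E)$. Since $\mathcal E(0)=O(\eps)$, Gronwall's
inequality on each smooth piece of $f$ yields
\begin{equation}\label{apr}
 \sup_t\mathcal E\le C,\qquad \int_0^1P_\eps\,dt\le C,\qquad
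 \sup|\psi|\le C\eps^{-1/2}.
\end{equation}
In particular $\psi$ is bounded in $L^4$ on unit intervals, uniformly.

\subsection{Lax pair and the Weyl solution}

Equation (\ref{nls}) is the compatibility condition of
\begin{equation}\label{lax}
 \eps\Phi_z=\begin{pmatrix}i\la&\psi\\ \bar\psi&-i\la\end{pmatrix}\Phi,
 \qquad
 \eps\Phi_t=\begin{pmatrix}
 -i\la^2-\frac i2(n_\eps-1)&-\la\psi+\frac i2\eps\psi_z\\
 -\la\bar\psi-\frac i2\eps\bar\psi_z&i\la^2+\frac i2(n_\eps-1)
 \end{pmatrix}\Phi .
\end{equation}
The coefficients are continuous and compatibility holds in the sense of
distributions. By mollification, the transfer matrix between two points of the
flow is therefore independent of the path. Along the wall, where $\psi=0$,
(\ref{lax}) gives
\begin{equation}\label{wall}
 \eps\frac{d\Phi}{dt}=\begin{pmatrix}-i\omega&g\\ \bar g&i\omega\end{pmatrix}\Phi,
 \qquad \omega=\la^2-v\la-\tfrac12,\qquad g=\tfrac i2\eps\psi_z(f(t),t),
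 \qquad P_\eps=2|g|^2 .
\end{equation}

For $\im\la>0$ let $\Phi$ be the solution that is square integrable in $z$ at
$t=0$, with $\Phi_1(0,0)=1$. It remains square integrable for all $t$, since
the coefficients are bounded for fixed $\eps$. Put $m=\Phi_2/\Phi_1$ and
$\Delta=|\Phi_1|^2-|\Phi_2|^2$. Then
\begin{equation}\label{flux}
 \eps\Delta_z=-2\im\la\,|\Phi|^2,\qquad
 \eps\frac{d\Delta}{dt}=2\im\la\,(2\re\la-v)|\Phi|^2\quad\text{on the wall}.
\end{equation}
Integrate the first relation from $z$ to $\infty$, using that $|\Phi|$ decays
at a rate not exceeding $(|\la|+\sup|\psi|)/\eps$. This gives
\begin{equation}\label{mb}
 1-|m|^2\ge\frac{\im\la}{|\la|+C\eps^{-1/2}}>0 .
\end{equation}

The value $m^0(\la)=m(0,0,\la)$ depends only on $\Psi_0$. By the theory of
Jost solutions for integrable perturbations \cite{ft87}, it is analytic for
$\im\la>0$ and continuous up to real $\la\ne\pm1$, with $|m^0|<1$ for
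$|\la|>1$ and $|m^0|=1$ in the gap. Transfer matrices are entire in $\la$ and
conserve $\Delta$ for real $\la$. Hence $m$ has the same properties at every
point of the flow, and $\Phi_1\ne0$.

\subsection{Passage to the limit}

Let $W_\eps=\eps\ln\Phi_1$ and $W_0=i\la z-i(\la^2-\frac12)t$. By (\ref{lax})
and (\ref{wall}),
\begin{equation}\label{W}
 W_\eps-W_0=\int_0^tg\,m\big|_{\rm wall}\,ds+\int_{f(t)}^z\psi m\,dz' .
\end{equation}
By (\ref{apr}) the right-hand side is bounded in the whole half-plane
$\im\la>0$. It is equicontinuous along the wall and along a line
$t={\rm const}$. Any sequence $\eps\to0$ thus has a subsequence along which
$W_\eps\to W$ locally uniformly, on the wall and on a chosen line. We work
with such a subsequence. All the limits in (i)--(iii) will turn out to be
independent of it, which proves convergence of the whole family.

Put $R=\re W$. By (\ref{mb}), both $\eps\ln|\Phi|$ and $\frac12\eps\ln\Delta$
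tend to $R$. So by (\ref{flux}) $R$ is non-increasing in $z$. At $t=0$ we have
$R=-z\im\kappa$, where $\kappa=\sqrt{\la^2-1}\sim\la$.

We may also assume that $|g|$ converges weakly in $L^2(0,1)$ to some $G$, and
that $gm$ converges weakly for each $\la$. The latter limit is an analytic
$L^2$-valued function of $\la$, bounded pointwise by $G$. Thus
\begin{equation}\label{tS}
 \tS(t,\la):=iW(f(t),t,\la)=\int_0^t\tO(s,\la)\,ds,\qquad
 |\tO(t,\la)-\omega|\le G(t),
\end{equation}
where $\tO(t,\cdot)$ is analytic for almost every $t$. On the wall
$R=\im\tS$.

Bounded analytic functions have boundary values almost everywhere, and bounded
locally uniform convergence implies weak-$*$ convergence of these values
\cite{garnett}. By dominated convergence (\ref{tS}) also holds for almost all
real $\la$. For real $|\la|>1$, conservation of $\Delta$ gives
$|\Phi_1|^2\ge1-|m^0|^2$. Therefore
\begin{equation}\label{pos}
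 R\ge0\quad\text{for almost all real $\la$ with }|\la|>1 .
\end{equation}
In the gap write $m=e^{i\theta}$ on the wall. From (\ref{wall}),
\begin{equation}\label{theta}
 \eps\theta_t=2\omega-2\im(ge^{i\theta}),\qquad
 -\im W_\eps=\tfrac12\eps\,[\theta(t,\la)-\theta(0,\la)] .
\end{equation}
Since $|m|<1$ above the axis, the Cauchy-Riemann equations show that $\theta$
increases with $\la$. As $\theta(0,\la)$ does not depend on $\eps$,
\begin{equation}\label{mon}
 \re\tS(t,\la)=\lim\tfrac12\eps\theta(t,\la)\quad
 \text{is non-decreasing on }(-1,1).
\end{equation}

\subsection{Density and current}

Take $\la=i\Lambda$ and let
$\mathcal Kh(z)=\int_0^\infty e^{-2\Lambda\xi}h(z+\eps\xi)d\xi$. The Riccati
equation $\eps m_z=\bar\psi+2\Lambda m-\psi m^2$ gives
$m=-\mathcal K(\bar\psi-\psi m^2)$, so that $|m|\le2\mathcal K|\psi|$. Two
integrations by parts yield
\[
 \psi m=-\frac{n_\eps}{2\Lambda}
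 +\frac{ij_\eps-\frac12\eps\prt_zn_\eps}{4\Lambda^2}
 -\frac{\eps\psi\,\prt_z\mathcal K(\eps\bar\psi_z)}{4\Lambda^2}
 +\psi\,\mathcal K(\psi m^2).
\]
The norm of $\mathcal K$ in the uniformly local $L^p$ spaces is at most
$1/(2\Lambda)$. Integrate against a test function, and in the third term move
$\prt_z$ off $\mathcal K$. By (\ref{apr}) the last two terms are then
$O(\Lambda^{-3})$, uniformly in $\eps$. If $n$ and $j$ are weak limits of
$n_\eps$ and $j_\eps$, which are locally bounded in $L^2$ and $L^{4/3}$, we
obtain
\begin{equation}\label{exp}
 \prt_z(W-W_0)=-\frac{in}{2\la}-\frac{ij}{4\la^2}+O(\la^{-3}).
\end{equation}
We shall find that on the real axis $R$ vanishes outside a fixed bounded
interval. Then
\begin{equation}\label{cauchy}
 W-W_0=ic_0(z,t)+\frac i\pi\int\frac{R(z,t,\nu)}{\la-\nu}\,d\nu
\end{equation}
with real $c_0$, and comparison with (\ref{exp}) gives (\ref{nj}).

\section{Solution on the body surface}

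\subsection{Mirror symmetry}

By the second relation (\ref{flux}), $\im\tS$ is non-increasing in $t$ while
$\re\la<v/2$, and non-decreasing while $\re\la>v/2$. Apply this to a countable
dense set of $\la$. For almost every $t$ we get $\im\tO\le0$ to the left of
the line $\re\la=v/2$, and $\im\tO\ge0$ to the right. So $\tO$ is real on this
line, and by the reflection principle
\begin{equation}\label{mirror}
 \tO(t,v-\bar\la)=\overline{\tO(t,\la)} .
\end{equation}
On the real axis $\re\tO$ is even and $\im\tO$ is odd about $v/2$, with
$\im\tO\le0$ for $\la<v/2$.

There is a similar inequality in the gap. Let $-1<\la<\la'<\min(1,v/2)$
throughout some time interval, so that $\omega(\la')<\omega(\la)$. By
(\ref{theta}) the difference $\theta(t,\la')-\theta(t,\la)$ cannot cross a
multiple of $2\pi$ upwards. It therefore grows by at most $2\pi$ on that
interval. Multiplying by $\eps/2$, passing to the limit and differentiating in
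$t$, we find for almost every $t$ that
\begin{equation}\label{sturm}
 \re\tO(t,\la)\quad\text{is non-increasing on }-1<\la<\min(1,v/2).
\end{equation}

\subsection{Absence of incoming waves}

Fix a point of continuity $t_1$ of $v$ and put $b=v(t_1)/2$. By (\ref{H}),
$b\le\la_e(v(s))$ for $s\le t_1$.

Let $I=(-B,b)\setminus[-1,1]$ with $B$ large. At time $s$ the outgoing part
$I\cap(v/2,b)$ is empty if $|v|\le2$, because then $b\le1$. If $v>2$, then
$b\le v-1$, and the mirror image of the outgoing part lies in $(1,b)$. If
$v<-2$, then $b\le-1$, and the image lies in $(-B,b)$. In all cases the image
is contained in $I$. So the outgoing contribution to $\int_I\im\tO\,d\la$
cancels, and this integral is non-positive. Hence
$\int_I\im\tS(s,\la)d\la\le0$. By (\ref{pos}), $\im\tS(s,\la)=0$ almost
everywhere on $I$ for all $s\le t_1$.

Next suppose that $b'=\min(1,b)>-1$. Take $-1<\la<\la'<b'$ with
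$\la+1<b'-\la'$. If $\la'\le v/2$, then $\re\tO(s,\la')\le\re\tO(s,\la)$ by
(\ref{sturm}). If $\la'>v/2$, then $|v|<2$ and $b'\le1+v$, so that
$\la<v-\la'<v/2$. The same inequality then follows from (\ref{mirror}) and
(\ref{sturm}). Thus $\re\tS(s,\la')\le\re\tS(s,\la)$ for almost all such
pairs. By (\ref{mon}), $\re\tS(s,\cdot)$ is constant on $(-1,b')$ for all
$s\le t_1$.

We differentiate these two conclusions with respect to $s$ and let $t_1$ run
over a countable dense set. For almost every $t$ and almost all real
$\la<v(t)/2$ we obtain
\begin{equation}\label{in}
 \im\tO(t,\la)=0\quad\text{if }|\la|>1,\qquad
 \re\tO(t,\la)=c(t)\quad\text{if }|\la|<1 .
\end{equation}

\subsection{Explicit solution}

Fix such a $t$ and put $\zeta=(\la-v/2)^2$. This maps the upper half-plane
onto the plane cut along $[0,\infty)$. The incoming part of the gap goes to
the interval $(\zeta_1,\zeta_2)$, where
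\[
 \zeta_1=[\max(v/2-1,0)]^2,\qquad \zeta_2=[\max(v/2+1,0)]^2 .
\]
By (\ref{mirror}) and (\ref{in}), the boundary values of $\tO-c$ are imaginary
on this interval and real on the rest of the real $\zeta$-axis. By (\ref{tS}),
$\tO-\zeta$ is bounded. If $v\le-2$ the interval is empty, and $\tO-\zeta$ is
a real constant. Otherwise $(\tO-c)^2$ extends by reflection to an entire
function, which must be a monic quadratic polynomial. It changes sign at
$\zeta_1$ and $\zeta_2$. In both cases
\begin{equation}\label{sol}
 \tO(t,\la)=c(t)+\sqrt{(\zeta-\zeta_1)(\zeta-\zeta_2)}=c(t)+\Omega(v(t),\la)
\end{equation}
with real $c(t)$. In particular the wall value of $R$ is
\begin{equation}
 R_w(t,\la)=\im S(t,\la).
\end{equation}
On the real axis it vanishes outside $(-1,\la_m)$, where
$\la_m=1+\max(0,\sup v)$.

Put $\gamma=(\zeta_2-\zeta_1)/2$, so that $P(v)=2\gamma^2$. At the midpoint of
$(\zeta_1,\zeta_2)$ we have $|\im\tO|=\gamma$, so (\ref{tS}) implies
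\begin{equation}\label{low}
 G(t)\ge\gamma(t).
\end{equation}
For large $\la$ we have
$\Omega=\omega+{\rm const}-\gamma^2/(2\la^2)+O(\la^{-3})$, and (\ref{cauchy})
gives
\begin{equation}\label{mom}
 \frac4\pi\int\la R_w(t,\la)\,d\la=\int_0^tP(v(s))\,ds .
\end{equation}

\section{Flow outside the body}

Fix a point $B=(z,t)$ of the flow and write $R(\la)=R(z,t,\la)$ and
$R_w(\la)=R_w(t,\la)$. Let $\Gamma$ be the contour that comes from
$z=+\infty$ along the initial line to the origin and then follows the wall up
to time $t$. At each point $A\in\Gamma$ the value $R_A(\la)$ of $R$ is known:
it is $-z_A\im\kappa$ on the initial line and $\im S(t_A,\la)$ on the wall. We
extend all these functions to $\im\la<0$ by $R(\bar\la)=R(\la)$. Then
$R_A(\la)$ is continuous on $\Gamma\times\mathbb C$.

\subsection{Growth of the transfer matrix}

Let $\mathcal T$ be the transfer matrix from $A$ to $B$. We compute it along
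the path that follows $\Gamma$ to its end and then the line $t={\rm const}$.
For $\im\la>0$ we claim that
\begin{equation}\label{tree}
 |R-R_A|-o(1)\le\eps\ln\|\mathcal T\|\le R+R_A-2\min_{\rm path}R+o(1).
\end{equation}
The lower bound follows from $\mathcal T\Phi(A)=\Phi(B)$ and
$\|\mathcal T^{-1}\|=\|\mathcal T\|$. For the upper bound, write a second
solution with unit Wronskian as $\Phi^\perp/|\Phi|^2+\beta\Phi$, where
$\Phi^\perp=(-\bar\Phi_2,\bar\Phi_1)^T$ and $\beta(A)=0$. If $\mathcal A$ is
the coefficient matrix along the path, substitution gives
$\eps|\beta'|\le C\|\mathcal A\|/|\Phi|^2$. Since $\int\|\mathcal A\|\le C$ by
(\ref{apr}), we get
$\|\mathcal T\|\le C\eps^{-1}|\Phi(A)||\Phi(B)|/\min|\Phi|^2$, as required.

Suppose that, for all $\la$ in the upper half of a disc centered on the real
axis, $R_{A'}\ge R_A$ at every point $A'$ of $\Gamma$ after $A$. As $R$ is
monotone in $z$, the minimum in (\ref{tree}) is then $\min(R,R_A)$, and the
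two bounds coincide. The functions $\eps\ln\|\mathcal T\|$ are subharmonic in
the whole $\la$-plane, symmetric under conjugation and locally uniformly
bounded. Hence \emph{$|R-R_A|$ is subharmonic in that disc}. Taking for $A$
the end of $\Gamma$, we see that $R_w-R\ge0$ is subharmonic everywhere.

Call $A$ \emph{admissible} at a real point $\la_0$ if $A$ is not a corner or
the end of $\Gamma$, the derivative of $R_A(\la_0)$ along $\Gamma$ is positive
at $A$, and $R_{A'}(\la_0)>R_A(\la_0)$ for all later $A'$. The derivative,
which is $\im\kappa$ or $\im\Omega$, is continuous in $\la$. By compactness
the supposition above then holds in a small disc about $\la_0$.

Almost every number $r$ in the range
\begin{equation}\label{range}
 r<R_w(\la_0)\quad\text{if }|\la_0|<1,\qquad
 0<r<R_w(\la_0)\quad\text{if }|\la_0|\ge1
\end{equation}
equals $R_A(\la_0)$ for an admissible $A$. Indeed, all these values are
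attained on $\Gamma$. Take the last point where $r$ is attained, and exclude
the critical values by Sard's lemma.

\subsection{Free-boundary problem}

We show that $R$ has the following properties.

(a) $R$ is continuous in $\mathbb C$, symmetric under conjugation and harmonic
off the real axis, and $R-\re W_0$ is bounded for $\im\la>0$.

(b) On the real axis $R\le R_w$, and $R\ge0$ for $|\la|\ge1$.

(c) If $A$ is admissible at $\la_0$, then near $\la_0$ the function $R-R_A$ is
subharmonic when $R(\la_0)>R_A(\la_0)$, and superharmonic when
$R(\la_0)<R_A(\la_0)$.

Everything here follows from what has been shown, once continuity at real
points is established. Define $R(\la_0)$ at such a point as the limit of the
averages of $R$ over shrinking discs. A locally bounded subharmonic function
defined in this way is upper semicontinuous, and its mean deviation from the
central value over these discs tends to zero \cite{ransford}. Applied to
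$R_w-R$, this shows that $R$ is lower semicontinuous.

For $|\la_0|>1$ the Poisson formula and (\ref{pos}) give $R(\la_0)\ge0$. For
$\la_0=\pm1$ the boundary values are non-negative on one side, and at least
$R(\la_0)-o(1)$ on the other. Averaging the Poisson formula over a small
half-disc gives $R(\la_0)\ge\frac12R(\la_0)$, so again $R(\la_0)\ge0$.

If $A$ is admissible with $R_A(\la_0)=r$, upper semicontinuity of $|R-R_A|$
gives
\[
 \limsup_{\la\to\la_0}R(\la)\le r+|R(\la_0)-r| .
\]
For $|\la_0|<1$ choose $r<R(\la_0)$. For $|\la_0|\ge1$ and $R_w(\la_0)>0$ let
$r\to0$. In the remaining case $R_w(\la_0)=0$, and we use $R\le R_w$ instead.
Each time we get $\limsup R\le R(\la_0)$. Thus $R$ is continuous, and
(a)--(c) hold.

These properties determine $R$. Let $R'$ be another solution and $h=R-R'$. By
(a) and (b), $h$ is bounded and vanishes on the real axis outside
$(-1,\la_m)$. If $h\not\equiv0$, we may assume that it has a positive maximum,
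attained at a real point $\la_0$. By (b) and (\ref{range}) there is an
admissible $A$ with $R'(\la_0)<R_A(\la_0)<R(\la_0)$. By (c),
$h=(R-R_A)+(R_A-R')$ is subharmonic near $\la_0$. It is then constant there,
and hence in the whole half-plane, which is a contradiction. Together with
Section IV.D this proves (ii).

\subsection{Undisturbed region}

We now show that for $z$ larger than a constant $z_*$,
\begin{equation}\label{free}
 R=R^0:=\re[i\kappa(z-\la t)] .
\end{equation}
It suffices to check (a)--(c) for $R^0$, and (a) is clear. On the real axis
$R^0=0$ for $|\la|\ge1$, and $R^0=-(z-\la t)\sqrt{1-\la^2}$ in the gap.
Formula (\ref{Om}) gives, for bounded $v$ and bounded real $\la$,
\begin{equation}\label{est}
 \im\Omega\ge-C\sqrt{1-\la^2},\quad \prt_\la\re\Omega\ge0\quad(|\la|<1);
 \qquad
 \im\Omega\ge0,\quad \prt_\la\re\Omega\ge-\frac C{\sqrt{\la^2-1}}\quad(|\la|>1).
\end{equation}
For large $z$ it follows that $R^0\le R_A$ on the real axis for every wall
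point $A$. This includes (b).

For such $A$, the derivative of $R_A-R^0$ with respect to $\im\la$ on the
upper side of the axis equals $\prt_\la\re S(t_A,\la)$ in the gap. Outside the
gap it equals $\prt_\la\re S(t_A,\la)+z\kappa'-t(\la\kappa)'$, where
$\kappa'=|\la|/\sqrt{\la^2-1}$. By (\ref{est}) it is non-negative on a
neighborhood of $[-1,\la_m]$ when $z$ is large. So $R_A-R^0$ is subharmonic
there. Points of the initial line are admissible only for $|\la_0|<1$, where
$R_A-R^0$ is harmonic. This verifies (c) and proves (\ref{free}). By
(\ref{nj}), $n=1$ and $j=0$ for $z>z_*$.

\subsection{Surface pressure}

Since $\int\la R^0d\la=\pi t/8$, relations (\ref{nj}), (\ref{mom}) and
(\ref{free}) give the total momentum at $t=1$:
\[
 \int_{f(1)}^\infty j\,dz=\int_0^1P(v)\,dt-\tfrac12 .
\]
On the other hand, take $\chi=\chi(z/Z)$ with large $Z$ in (\ref{bal}). Write
$n_\eps^2=1+2(n_\eps-1)+(n_\eps-1)^2$ and use (\ref{apr}). This gives
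\[
 \int_{f(1)}^\infty\chi j_\eps\,dz
 =\int_0^1P_\eps\,dt-\tfrac12+O(Z^{-1/2})+o(1).
\]
Letting $\eps\to0$ and then $Z\to\infty$, we find
$\int|g|^2dt\to\int\gamma^2dt$. By (\ref{low}),
\[
 \lim\int_0^1(|g|-\gamma)^2dt=2\int_0^1\gamma(\gamma-G)\,dt\le0 .
\]
So $|g|\to\gamma$ in $L^2$, and $P_\eps=2|g|^2\to P(v)$ in $L^1$. This proves
(i).

\section{Flow past wing}

\subsection{Mean flow beside a convex wing}

Let $v$ be non-increasing. At an admissible wall point $\im\Omega>0$, which
implies $\la_0>-1$ and $\la_0-1<v<\la_0+1$. At earlier times $v$ is no
smaller. For $\la>-1$ and $v>\la-1$, the function $\re\Omega$ vanishes unless
$1<\la<v-1$. Hence, near $\la_0$, the normal derivative of $R_A$ is the same
function $\mu_*$ for all admissible $A$. It is zero in the gap, and for
$\la>1$
\begin{equation}
 \mu_*(\la)=-\int_{s\le t,\ v(s)>\la+1}
 \prt_\la\sqrt{(\la^2-1)((v(s)-\la)^2-1)}\;ds .
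\end{equation}
Let $\mu$ be the distribution $\prt R/\prt\im\la$ on the upper side of the
real axis. Conditions (b) and (c) become
\begin{equation}\label{obst}
\begin{gathered}
 R\le R_w,\qquad R\ge0\ \text{ for }|\la|\ge1,\\
 \mu\le\mu_*\ \text{ where }R<R_w,\qquad
 \mu\ge\mu_*\ \text{ where }R>0\text{ or }|\la|<1 .
\end{gathered}
\end{equation}
This is an obstacle problem of the Lax-Levermore type \cite{ll83,jlm99}. The
function $\mu_*$ vanishes identically when $v\le2$. For steeper wings it
accounts for the part of the surface to which the oscillations are attached.

\subsection{Solitons and ship waves}

Let $m_\pm(\la)$ be the wall values of $m$ for the two surfaces at $t=1$, and
put $\hat m(\la)=\overline{m_-(-\bar\la)}$. For the joined potential, the
solutions of the first equation (\ref{lax}) that decay at $+\infty$ and
$-\infty$ are proportional at the rear edge to $(1,m_+)^T$ and
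$(\hat m,-1)^T$.

Eigenvalues are the zeros of $1+m_+\hat m$ in the gap. At these points the
increasing function $\theta_+(\la)-\theta_-(-\la)$ equals an odd multiple of
$\pi$. Monotone functions that converge weakly to a continuous limit converge
pointwise. So (\ref{mon}) and (\ref{sol}) give the first relation
(\ref{wake}).

For real $|\la|>1$, $|\tau|^{-1}$ is the modulus of the Wronskian of the two
solutions normalized by $|\Delta|=1$:
\[
 \frac1{|\tau|^2}=\frac{|1+m_+\hat m|^2}{(1-|m_+|^2)(1-|\hat m|^2)} .
\]
On each surface $1-|m|^2=(1-|m^0|^2)/|\Phi_1|^2$, so the denominator produces
the limit stated in (\ref{wake}). The function $\eps\ln(1+m_+\hat m)$ is
analytic for $\im\la>0$. Its imaginary part is bounded by $\pi\eps/2$, and its
value at $\la=i$ is $O(\eps\ln\eps)$ by (\ref{mb}). By the $L^2$ bound for
conjugate functions \cite{garnett}, its boundary values tend to zero in
$L^2(d\la/(1+\la^2))$. This proves (iii). The eigenvalues and $|\tau|$ are
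conserved by the NLS evolution \cite{ft87}, so (\ref{wake}) holds throughout
the wake.

One can convert (\ref{wake}) into a far-field amplitude by linear modulation
theory; unlike (i)--(iii), this step is formal. Ship waves carry the energy
$(4/\pi)\la\kappa\ln|\tau|^{-1}$ per unit $\la$ along the rays
$My/x=2\la-1/\la$. A density wave of crest-to-trough height $a$ has energy
density $a^2\la^2/8$. Therefore, above the wing,
\begin{equation}\label{amp}
 a^2\simeq\frac Mx\,\frac{32\,l\,\la\sqrt{\la^2-1}}{\pi(2\la^2+1)}\,
 \im S_+(\la).
\end{equation}

The energy balance provides a check of (i) against (iii). For $v\ge2$,
\[
 \frac4\pi\int_{v-1}^{v+1}\la\kappa\im\Omega\,d\la=2v^3-\frac v2 .
\]
For $v\le-2$, solitons of energy $\frac43(1-\la^2)^{3/2}$ emitted with density
$(2\la-v)/\pi$ carry the energy $|v|/2$. Both values equal the rate of work
$v(P-\frac12)$ in (\ref{bal}).

\subsection{Drag and lift}

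By (\ref{P}), the drag and the lift per unit span are, to leading order,
\begin{equation}\label{forces}
 D=\frac LM\int_0^1[v_+P(v_+)+v_-P(v_-)]\,dt,\qquad
 \mathcal L=L\int_0^1[P(v_-)-P(v_+)]\,dt ,
\end{equation}
where $v_\pm=f_\pm'$. For $|v|<2$ we have $P=n_p^2/2$, where $n_p=(1+v/2)^2$
is the density near the body predicted in \cite{ekkag09}. For constant $v>2$
the value $2v^2$ can be read off the periodic wave found in
\cite{hae08,ekkag09}. It is the momentum flux of free particles reflected
elastically from the wall, which is Newton's law. Formula (\ref{P}) shows that
this law stays exact on a curved surface, however the slope varies within
(\ref{H}).

For a flat plate at an angle of attack $\alpha$, put $K=M\alpha$ and
$v_\pm=\mp K$. Then $\mathcal L=L(2K+K^3/2)$ for $K\le2$ and
$\mathcal L=2LK^2$ for $K\ge2$.

\subsubsection*{Example: parabolic profile}

For the symmetric wing $F=\alpha x(1-x/L)$ we have $v=K(1-2t)$ with
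$K=M\alpha$, and (\ref{forces}) gives
\begin{equation}
 D=l\Big(\frac{2K^2}3+\frac{K^4}{10}\Big)\quad(K\le2),\qquad
 D=l\Big(\frac{K^3}2+\frac8{15K}\Big)\quad(K\ge2).
\end{equation}
Let $N_+(\la)=(l/\pi)\re[S_+(\la)-S_+(-1)]$ be the contribution of the upper
surface to the soliton counting function. For $K\le2$,
\begin{equation}
\begin{split}
 N_+(\la)&=\frac{l\sqrt{\la+1}}{30\pi K}\,(\la-1+K)^{3/2}(8\la+2+3K),
 \qquad 1-K<\la<1,\\
 \im S_+(\la)&=\frac{\sqrt{\la+1}}{30K}\,(1+K-\la)^{3/2}(8\la+2-3K),
 \qquad 1<\la<1+K .
\end{split}
\end{equation}
The first formula is the Bohr-Sommerfeld distribution of \cite{ekkag09}. The
second, inserted in (\ref{amp}), reproduces the amplitude obtained there from
the hodograph solution.

For $K\ge2$, where that theory does not apply, we find
\begin{equation}
 N_+(\la)=\frac l{2\pi K}\Big[\frac8{15}(\la+1)^3
 +(K-2)(\la+1)\Big(\la+\frac K2\Big)\Big],\qquad
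 N_+(1)=\frac l{2\pi}\Big(K+\frac4{15K}\Big).
\end{equation}
If $K>4$, then in the range $3\le\la\le K-1$ the ship-wave spectrum is simply
$\im S_+=\pi\sqrt{\la^2-1}/(4K)$.

\section{Discussion}

We have found the semi-classical limit of the dispersive piston problem that
governs hypersonic NLS flow past a wing. The main results are as follows.
\begin{itemize}
\item For every convex wing, and more generally under condition (\ref{H}), the
surface pressure converges strongly to the local law (\ref{P}). This gives the
drag and the lift for all $M\alpha$.
\item The mean density and current beside the wing have limits. They are
determined by a free-boundary problem with explicit data, and do not depend on
the healing layer at the front edge.
\item The soliton distribution and the ship-wave spectrum are given by the
quadratures (\ref{wake}). For $M\alpha<2$ they agree with the predictions of
\cite{ekkag09}, and they extend these to all $M\alpha$ and to lifting wings.
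\end{itemize}

The proofs concern the piston model (\ref{nls}). Its derivation from the
two-dimensional equation as $M\to\infty$ is taken from \cite{ek06,ekkag09} and
is not justified here. We have not obtained rates of convergence, the phases
of individual crests, or the transverse stability of the pattern.

We expect that some condition like (\ref{H}) is necessary for a local pressure
law. Let $v$ jump from $v_1\in(0,2)$ to $v_2\in(2,2+2v_1)$. Applying (\ref{P})
formally to the compressed fluid next to the wall gives the pressure
$\frac12(1+v_2/2)^4$ just after the corner, instead of $2v_2^2$. Profiles that
overtake their own waves in this way remain to be treated.

Since (\ref{nls}) also describes a one-dimensional condensate driven by a hard
wall, relations (\ref{P}) and (\ref{nj}) could be tested by varying the piston
speed in experiments of the kind reported in \cite{exp26}.

\end{document}
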